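\documentclass[12pt,notitlepage]{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsct}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[A local Pl\"ucker formula]
{A local Pl\"ucker formula\\ and the stability of the Wronskian criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an $m$-dimensional space of holomorphic functions on the unit disc,
no nonzero member of which has more than $d$ zeros. We show that the Wronskian
of $V$ has at most $m(d-m+1)+Cmd/\log(1/r)$ zeros in $|z|\leq r$, where $C$ is
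an absolute constant. The first term is that of the Pl\"ucker formula for the
projective line, and the second has the right order as $r\to1$. The proof rests
on a comparison between Wronskians and Gram determinants. The same comparison
gives the order of the best exponent in the quantitative Wronskian criterion of
Eremenko, Xu and Zhang. That exponent is linear in $m$, whereas the one known so
far grows at least exponentially.
\end{abstract}

\maketitle

\section{Introduction}

Two classical facts underlie the use of Wronskians in the theory of curves. The
first is the Wronskian criterion: holomorphic functions on a connected domain
are linearly dependent if and only if their Wronskian vanishes identically. The
second is the Pl\"ucker formula. On a compact Riemann surface of genus $g$, an
$m$-dimensional space of sections of a line bundle of degree $d$ has
$m(d+(m-1)(g-1))$ Weierstrass points, that is, zeros of its Wronskian; see
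\cite{GH}, Chapter 2, Section 4.

On an open surface matters are less complete. Cartan \cite{Ca}, Ahlfors
\cite{Ah} and H.~and J.~Weyl \cite{We} found substitutes for the Pl\"ucker
formula for integrated counting functions. Their error terms involve initial
values of the Wronskian, so they are not uniform over all linear systems of a
given dimension and degree. Voorhoeve and van der Poorten \cite{VP} used zeros of
Wronskians to bound the number of zeros of linear combinations. To pass in the
opposite direction one needs a lower bound for the Wronskian, that is, a stable
form of the Wronskian criterion.

Such a form was recently proved by Eremenko, Xu and Zhang, as a step in their
proof of the modified Cartan conjecture. Let $g_1,\dots,g_m$ be holomorphic
functions of modulus at most 1 on the unit disc $\D$, and let $W$ be their
Wronskian. For $0<a<1$ put
$$
\Lambda_a:=\min_{|c_1|^2+\cdots+|c_m|^2=1}\ \max_{|z|\leq a}
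|c_1g_1(z)+\cdots+c_mg_m(z)|.
$$
By \cite{EXZ}, Prop.~2.2, for $a<b<1$ there are $c>0$ and $K$, depending only on
$m$, $a$ and $b$, such that $\max_{|z|\leq b}|W|\geq c\Lambda_a^K$. The proof is
by induction on $m$, and the exponent at least doubles at each step. On the
other hand, homogeneity only forces $K\geq m$. This leaves open how large the
exponent really is.

We answer this question, and obtain a local Pl\"ucker formula by the same means.
First, one may take $b=a$, and the infimum $K(m,a)$ of the admissible exponents
then satisfies
$$
m+\frac{(m-1)\log2}{\log(1/a)}\leq K(m,a)\leq m+\frac{1104\,m}{\log(1/a)};
$$
see Theorem \ref{stab}. In particular, for all fixed $a\leq b<1$ the best
exponent has order $m$.

Second, let $V$ be an $m$-dimensional space of holomorphic functions on $\D$
whose nonzero members have at most $d$ zeros. No growth condition is imposed.
Our main result, Theorem \ref{main}, says that $V$ has at most
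$$
m(d-m+1)+\frac{Cmd}{\log(1/r)}
$$
Weierstrass points in $|z|\leq r$, where $C$ is an absolute constant. Spaces of
polynomials attain the first term. Canonical systems of curves of large genus
attain the second, up to a constant factor, for $r$ near 1; see
Example \ref{sharp}. We are not aware of an earlier bound, for arbitrary $V$,
that is polynomial in $m$ and $d$. We do not know whether the second term can be
dropped when $r$ is smaller than some absolute constant.

Both results come from Theorem \ref{core}, which compares the mean of $\log|W|$
on a circle with the logarithm of a Gram determinant. Its algebraic input is the
formula of Karp and Purbhoo \cite{KP} for the Pl\"ucker coordinates of a space
of polynomials, which continues the work of Mukhin, Tarasov and Varchenko
\cite{MTV}. The idea that this formula can serve to prove a stable Wronskian
criterion is due to \cite{EXZ}, where it is mentioned but a different proof is
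given. To reach the right order in $m$, we approximate $V$ by a sequence of
spaces of polynomials of increasing degrees. The $t$-th of them shows that, on
average, only $O(me^{-t})$ singular values of the Wronskian matrix lie below the
$t$-th term of a geometric progression. These bounds can be summed.

The paper is arranged as follows. Section \ref{disc} fixes the notation.
Section \ref{poly} treats spaces of polynomials, and Section \ref{volumes}
arbitrary spaces. In Section \ref{stability} we find the order of the best
exponent in the Wronskian criterion. In Section \ref{growth} we turn a bound on
the number of zeros into a bound on growth. Section \ref{pluck} contains the
local Pl\"ucker formula and the examples.

\section{Linear systems on the disc}\label{disc}

\begin{subsct}\label{norms}
{\it Terminology.} We write $D(z,s)$ for the closed disc of center $z$ and radius
$s$, and $D(s)$ for $D(0,s)$. Zeros are counted with multiplicity. For $f$
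holomorphic near $D(z,s)$, put
$$
\|f\|_{z,s}^2:=\frac1{2\pi}\int_0^{2\pi}|f(z+se^{i\theta})|^2d\theta
=\sum_{j\geq0}\Big|\frac{f^{(j)}(z)}{j!}\Big|^2s^{2j},
$$
and $\|f\|_s:=\|f\|_{0,s}$. Let $M(s,f)$ be the maximum of $|f|$ on $D(s)$, and
$\mu(s,f)$ the mean of $\log|f|$ on the circle $|z|=s$. Then
$\mu(s,f)\leq\log\|f\|_s\leq\log M(s,f)$.

For $f\neq0$, both $\log\|f\|_{z,s}$ and $\log M(s,f)$ are nondecreasing convex
functions of $\log s$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{sup}
|f(x)|\leq2\|f\|_{z,s}\quad\text{for }x\in D(z,s/2).
\end{equation}
\end{subsct}

\begin{subsct}\label{weier}
{\it Weierstrass points.} A \emph{linear system} on $\D$ is a space $V$ of
holomorphic functions of finite dimension $m\geq1$. It has \emph{degree at most
$d$}, for an integer $d$, if no nonzero member has more than $d$ zeros in $\D$.
In this case $d\geq m-1$.

For a basis $\f=(f_1,\dots,f_m)$ of $V$ we use the normalized Wronskian
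$$
w(\f):=\det\big(f_i^{(j)}/j!\big)_{1\leq i\leq m,\ 0\leq j<m},
$$
which is the usual one divided by $0!\,1!\cdots(m-1)!$. Its zeros are the
\emph{Weierstrass points} of $V$. We denote their number in $D(r)$ by $n(r,V)$.

Multiplying $V$ by a function $U$ multiplies $w(\f)$ by $U^m$. Also,
$$
w(\f\circ\varphi)=(\varphi')^{\binom m2}\,w(\f)\circ\varphi.
$$
So the degree and the Weierstrass points are unaffected by multiplication by a
zero-free function, and are preserved by conformal maps.

If $V$ consists of polynomials of degree at most $d$, a basis with distinct
degrees shows that
\begin{equation}\label{degw}
\deg w(\f)\leq m(d-m+1).
\end{equation}
\end{subsct}

\begin{subsct}\label{vols}
{\it Volumes.} Let $\vol_{z,s}(\f)$ be the square root of the Gram determinant of
$\f$ for the Hermitian norm $\|\cdot\|_{z,s}$. Put
$\vol_s(\f):=\vol_{0,s}(\f)$ and
$$
\Phi(s,\f):=\log\vol_s(\f)-\binom m2\log s.
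$$
If one Hermitian norm on $V$ is at most $A$ times another, then its volume is at
most $A^m$ times that of the other.

For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_m\geq0)$, put
$l_j:=\lambda_j+m-j$. Let $\Delta^\lambda(z)$ be the minor of the matrix
$(f_i^{(l)}(z))_{i,l}$ on the columns $l_m<\dots<l_1$, and put
$$
T^\lambda(z):=\frac{\Delta^\lambda(z)}{l_1!\cdots l_m!}.
$$
Then $T^\emptyset=w(\f)$, and the Cauchy--Binet formula reads
\begin{equation}\label{CB}
\vol_{z,s}(\f)^2=s^{m(m-1)}\sum_\lambda|T^\lambda(z)|^2s^{2|\lambda|}.
\end{equation}
In particular,
\begin{equation}\label{easy}
s^{\binom m2}|w(\f)(z)|\leq\vol_{z,s}(\f).
\end{equation}
\end{subsct}

\section{Linear systems of polynomials}\label{poly}

\begin{subsct}\label{KP}
{\it The theorem of Karp and Purbhoo.} Let $\f$ be a basis of an $m$-dimensional
space of polynomials in $u$. Suppose $w(\f)$ is a constant multiple of
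$(u+z_1)\cdots(u+z_N)$, where $N\geq1$ and $z_1,\dots,z_N\in\C$. For each
partition $\lambda$, consider the element
$$
\beta^\lambda:=\sum_{\substack{X\subseteq\{1,\dots,N\}\\ |X|=|\lambda|}}
\Big(\sum_{\sigma\in S_X}\chi^\lambda(\sigma)\sigma\Big)\prod_{i\notin X}z_i
$$
of the group algebra of the symmetric group $S_N$. Here $S_X$ is the group of
permutations of $X$, and $\chi^\lambda$ is its irreducible character indexed by
$\lambda$.

We use the following part of \cite{KP}, Thm.~1.3. \emph{There are an irreducible
complex representation of $S_N$, a nonzero vector $e$ in it, and a constant
$\kappa\neq0$ such that
$$
\beta^\lambda e=\kappa\,\Delta^\lambda(0)\,e
$$
for every partition $\lambda$ with at most $m$ parts.}

It yields a converse to \eqref{easy}.
\end{subsct}

\begin{proposition}\label{polyvol}
Let $\f$ be a basis of an $m$-dimensional space of polynomials, and let
$x_1,\dots,x_N$ be the zeros of $w(\f)$. For $s>0$ and $z$ distinct from these
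zeros,
$$
\vol_{z,s}(\f)\leq s^{\binom m2}|w(\f)(z)|
\exp\Big(2s\sum_{i=1}^N\frac1{|z-x_i|}\Big).
$$
\end{proposition}

\begin{proof}
After a translation we may take $z=0$. If $N=0$, the space is that of all
polynomials of degree less than $m$, and \eqref{CB} gives equality. Suppose
$N\geq1$. Put $z_i:=-x_i$ and $E:=\sum_i1/|x_i|$.

Let $\lambda$ be a partition of $k$ with at most $m$ parts, and put
$H_\lambda:=k!/\chi^\lambda(1)$. Give the representation of Subsection \ref{KP}
an invariant Hermitian product. Then
$\sum_{\sigma\in S_X}\chi^\lambda(\sigma)\sigma$ acts as $H_\lambda$ times an
orthogonal projection. Since $\beta^\emptyset=z_1\cdots z_N$, bounding an
eigenvalue by the operator norm gives
$$
\Big|\frac{\Delta^\lambda(0)}{\Delta^\emptyset(0)}\Big|
\leq H_\lambda\sum_{|X|=k}\prod_{i\in X}\frac1{|z_i|}
\leq H_\lambda\frac{E^k}{k!}.
$$

By Frobenius's dimension formula,
$H_\lambda=\prod_jl_j!\big/\prod_{i<j}(l_i-l_j)$. As $l_i-l_j\geq j-i$ for $i<j$,
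we get
$$
\Big|\frac{T^\lambda(0)}{T^\emptyset(0)}\Big|
\leq\frac{E^k}{k!}\prod_{i<j}\frac{j-i}{l_i-l_j}\leq\frac{E^k}{k!}.
$$
There are at most $2^k$ partitions of $k$. Hence \eqref{CB} gives
$$
\vol_s(\f)\leq s^{\binom m2}\sum_\lambda|T^\lambda(0)|s^{|\lambda|}
\leq s^{\binom m2}|w(\f)(0)|\sum_{k\geq0}\frac{(2sE)^k}{k!},
$$
which is the assertion.
\end{proof}

\section{Wronskians and volumes}\label{volumes}

\begin{subsct}\label{sing}
{\it Singular values.} Let $A$ and $B$ be linear maps from an $m$-dimensional
Hilbert space to Hilbert spaces. Write $\sigma_1(A)\geq\dots\geq\sigma_m(A)$ for
the singular values of $A$. Their product is the square root of the Gram
determinant of the image of an orthonormal basis. By the min-max principle, if
$\|Af\|\leq\|Bf\|+\varepsilon\|f\|$ for all $f$, then
$\sigma_j(A)\leq\sigma_j(B)+\varepsilon$ for all $j$.
\end{subsct}

\begin{theorem}\label{core}
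Let $V$ be an $m$-dimensional space of functions holomorphic near $D(16\rho)$.
Let $\ell\geq1$ be such that $\|f\|_{16\rho}\leq e^\ell\|f\|_\rho$ for all
$f\in V$. Then every basis $\f$ of $V$ satisfies
$$
\big|\mu(\rho,w(\f))-\Phi(\rho,\f)\big|\leq275\,m\ell.
$$
\end{theorem}

\begin{proof}
The difference to be estimated is unchanged by a dilation of the variable and by
a change of basis. So we may assume that $\rho=1$ and that $\f$ is orthonormal
for $\|\cdot\|_1$. Then $\Phi(1,\f)=0$. We regard $V$ as a Hilbert space with
this norm.

Let $z\in D(1)$ and let $f\in V$ be a unit vector. Since $D(1)\subseteq D(z,2)$
and $D(z,7)\subseteq D(8)$, Inequality \eqref{sup} gives
\begin{equation}\label{47}
\|f\|_{z,4}\geq1/2\quad\text{and}\quad\|f\|_{z,7}\leq2e^\ell.
\end{equation}
By \eqref{easy} and the second of these,
$|w(\f)(z)|\leq\vol_{z,1}(\f)\leq(2e^\ell)^m$. Thus $\mu(1,w(\f))\leq2m\ell$.

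For the lower bound, consider the map
$$
J_z\colon V\longrightarrow\C^m,\qquad
J_zf:=\big(f^{(j)}(z)/j!\big)_{0\leq j<m}.
$$
The product of its singular values is $|w(\f)(z)|$. For each integer $t\geq1$,
let $\nu_t(z)$ be the number of indices $j$ with
$\sigma_j(J_z)\leq e^{-14t\ell}$. We claim that
\begin{equation}\label{tail}
\frac1\pi\int_{D(1)}\nu_t(z)\,dA(z)\leq32\,me^{-t},
\end{equation}
where $dA$ is the area measure.

Fix $t$ and put $s:=e^{-t}$. By \eqref{47} and convexity, for $z\in D(1)$ and
every unit vector $f$,
\begin{equation}\label{small}
\log\|f\|_{z,s}\geq-\log2-\frac{t+\log4}{\log(7/4)}(\ell+\log4)\geq-11t\ell.
\end{equation}
Let $n:=\lceil8t\ell\rceil$, and let $\tau f$ be the sum of the terms of degree
less than $n$ in the Taylor series of $f$ at 0. The $j$-th Taylor coefficient of
$f$ has modulus at most $e^\ell16^{-j}$. Hence
\begin{equation}\label{trunc}
\|f-\tau f\|_{z,1}\leq M(2,f-\tau f)\leq\tfrac87\,e^\ell8^{-n}\leq e^{-15t\ell}.
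\end{equation}
From \eqref{small} and \eqref{trunc} we obtain
\begin{equation}\label{smalltau}
\|\tau f\|_{z,s}\geq e^{-12t\ell}.
\end{equation}
In particular, $\tau$ is injective on $V$. By \eqref{degw}, the polynomial
$w(\tau\f)$ has $N\leq m(n-1)\leq8mt\ell$ zeros. Call them $x_1,\dots,x_N$, and
suppose that $z$ is not among them.

Define
$$
R\colon V\longrightarrow\C^n,\qquad
Rf:=\big(s^j(\tau f)^{(j)}(z)/j!\big)_{0\leq j<n},
$$
and let $R'$ consist of the first $m$ components of $R$. The products of the
singular values of $R$ and $R'$ are $\vol_{z,s}(\tau\f)$ and
$s^{\binom m2}|w(\tau\f)(z)|$, respectively. So Proposition \ref{polyvol} says
that
\begin{equation}\label{budget}
\sum_{j=1}^m\log\frac{\sigma_j(R)}{\sigma_j(R')}
\leq2s\sum_{i=1}^N\frac1{|z-x_i|}.
\end{equation}
Each term on the left is nonnegative, because $\|R'f\|\leq\|Rf\|$.

By \eqref{smalltau} we have $\sigma_j(R)\geq e^{-12t\ell}$ for all $j$. Since
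$s\leq1$, Inequality \eqref{trunc} gives
$\|R'f\|\leq\|J_zf\|+e^{-15t\ell}$ for every unit vector $f$. Therefore, for each
index $j$ counted by $\nu_t(z)$,
$$
\sigma_j(R')\leq e^{-14t\ell}+e^{-15t\ell}\leq e^{-13t\ell},
$$
and the $j$-th term on the left of \eqref{budget} is at least $t\ell$. It follows
that
$$
\nu_t(z)\leq\frac{2e^{-t}}{t\ell}\sum_{i=1}^N\frac1{|z-x_i|}.
$$
For every $x\in\C$, the mean of $1/|z-x|$ over $D(1)$ is at most 2. As
$N\leq8mt\ell$, this proves \eqref{tail}.

Finally, a real number $y$ is at most 1 plus the number of integers $t$ with
$1\leq t\leq y$. Apply this to $y=-\log\sigma_j(J_z)/(14\ell)$ and sum over $j$,
to get
$$
-\log|w(\f)(z)|\leq14\ell\Big(m+\sum_{t\geq1}\nu_t(z)\Big).
$$
By \eqref{tail}, the mean of the right side over $D(1)$ is at most
$$
14m\ell\Big(1+\frac{32}{e-1}\Big)\leq275\,m\ell.
$$
Since $\log|w(\f)|$ is subharmonic, its mean on the unit circle is at least its
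mean over $D(1)$. Hence $\mu(1,w(\f))\geq-275\,m\ell$.
\end{proof}

\section{Stability of the Wronskian criterion}\label{stability}

\begin{subsct}\label{expo}
{\it The best exponent.} Let $\g=(g_1,\dots,g_m)$ be a tuple of holomorphic
functions of modulus at most 1 on $\D$, and let $0<a<1$. As in the Introduction,
$\Lambda_a(\g)$ is the minimum of $M(a,\sum_jc_jg_j)$ over the unit vectors
$(c_1,\dots,c_m)$ of $\C^m$. It lies between 0 and 1.

Let $K(m,a)$ be the infimum of the positive numbers $K$ for which there is $c>0$
such that
\begin{equation}\label{adm}
M(a,w(\g))\geq c\,\Lambda_a(\g)^K\quad\text{for all such }\g.
\end{equation}
\end{subsct}

\begin{theorem}\label{stab}
Put $L:=\log(1/a)$ and $\Lambda:=\Lambda_a(\g)$. Then
\begin{equation}\label{explicit}
M(a,w(\g))\geq e^{-276m}\Lambda^m\big(\Lambda/\sqrt m\big)^{1104m/L}.
\end{equation}
Moreover,
$$
m+\frac{(m-1)\log2}L\leq K(m,a)\leq m+\frac{1104\,m}L.
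$$
\end{theorem}

\begin{proof}
We may assume $\Lambda>0$, so that the $g_j$ are linearly independent. Put
$$
h:=\frac{\log(\sqrt m/\Lambda)}L,\qquad\ell:=1+4h,\qquad\rho:=\frac a{16}.
$$
Let $f=\sum_jc_jg_j$, where $(c_1,\dots,c_m)$ is a unit vector. Then
$|f|\leq\sqrt m$ on $\D$ and $M(a,f)\geq\Lambda$. By convexity, the slope of
$\log M(s,f)$ as a function of $\log s$ is at most $h$ for $s\leq a$. Using
\eqref{sup}, we get
$$
\|f\|_\rho\geq\tfrac12M(a/32,f)\geq\tfrac12\,32^{-h}M(a,f)\geq e^{-\ell}M(a,f).
$$
Hence $\|f\|_{16\rho}\leq e^\ell\|f\|_\rho$ and
$\vol_\rho(\g)\geq(\Lambda e^{-\ell})^m$. Since $\rho<1$, Theorem \ref{core}
gives
$$
\log M(a,w(\g))\geq\mu(\rho,w(\g))\geq m\log\Lambda-276\,m\ell.
$$
This is \eqref{explicit}, and the upper bound for $K(m,a)$ follows.

For the lower bound, put $\xi:=e^{2\pi i/m}$ and $\theta:=2a/(1+a)$. For a large
integer $n$ take
$$
g_j(z):=\Big(\frac{z+a\xi^j}{1+a}\Big)^n,\qquad j=1,\dots,m.
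$$
These functions have modulus at most 1 on $\D$. At the point $a\xi^k$ we have
$|g_k|=\theta^n$, while $|g_j|=o(\theta^n)$ for $j\neq k$ as $n\to\infty$. Every
unit vector of $\C^m$ has a coordinate of modulus at least $1/\sqrt m$. So
$\Lambda_a(\g)\geq\theta^n/(2\sqrt m)$ for large $n$.

On the other hand, by Vandermonde's formula, $w(\g)$ is a constant independent
of $n$ times
$$
(1+a)^{-mn}\,\prod_{k=0}^{m-1}\binom nk\cdot\big(z^m-(-a)^m\big)^{n-m+1}.
$$
Thus $M(a,w(\g))\leq n^{O(1)}(2^{1-m}\theta^m)^n$, with $m$ and $a$ fixed. If
\eqref{adm} holds, taking $n$-th roots and letting $n\to\infty$ gives
$\theta^K\leq2^{1-m}\theta^m$. Since $a\leq\theta<1$, we conclude that
$$
K\geq m+\frac{(m-1)\log2}{\log(1/\theta)}\geq m+\frac{(m-1)\log2}L.
$$
\end{proof}

\begin{remark}
In \cite{EXZ} the Wronskian is measured on a larger disc $D(b)$. The upper bound
for the exponent then holds a fortiori. Multiplying a fixed independent tuple by
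a small constant shows that the exponent is still at least $m$.
\end{remark}

\section{Degree and growth}\label{growth}

\begin{subsct}\label{normal}
{\it Normalized systems.} Let $V$ be a linear system on $\D$ of degree at most
$d$. We call $V$ \emph{normalized} if it contains a finite Blaschke product,
possibly constant. Every $V$ can be normalized without changing its degree or
its Weierstrass points. Indeed, write a nonzero member as $BU$, where $B$ is a
finite Blaschke product and $U$ has no zeros, and divide $V$ by $U$.

The next lemma is of a classical kind. It is proved by the length-area method
used for multivalent functions; compare \cite{Ha}, Chapter 2, and \cite{RY}. We
include the argument because the quotients involved have poles, and because we
need the dependence on $d$.
\end{subsct}

\begin{lemma}\label{grow}
Let $V$ be a normalized linear system of degree at most $d$, where $d\geq1$.
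Then, for every $f\in V$ and $0<s\leq1/2$,
$$
\|f\|_{1/2}\leq e^{84d}(2s)^{-d}\|f\|_s.
$$
Consequently, $\|f\|_{16s}\leq e^{87d}\|f\|_s$ for $0<s\leq1/32$.
\end{lemma}

\begin{proof}
We may assume $M(1/4,f)=1$. Put $H:=\log M(1/2,f)\geq0$. Let $B\in V$ be a finite
Blaschke product, and put
$$
F:=f/B,\qquad v:=\min\{\log^+|F|,H\}.
$$
The function $v$ is locally Lipschitz on $\D$. If $F$ is not constant, it takes
each value $y\in\C$ at most $d$ times, because $f-yB$ is a nonzero member of
$V$. So, whether $F$ is constant or not,
\begin{equation}\label{energy}
\int_\D|\nabla v|^2dA\leq d\int_{1<|y|<e^H}\frac{dA(y)}{|y|^2}=2\pi dH.
\end{equation}

Let $\bar v(r)$ be the mean of $v$ on $|z|=r$. On $|z|=1/4$ we have
$v\leq-\log|B|$. Since $B$ has at most $d$ factors, Jensen's formula gives
$\bar v(1/4)\leq d\log4$.

By \eqref{energy}, there is $r\in(1/2,1)$ such that
$$
\int_0^{2\pi}\big|\partial_\theta v(re^{i\theta})\big|^2d\theta
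\leq\frac{2\pi dH}{\log2}.
$$
The oscillation of $v$ on this circle is at most half its total variation, and
hence at most $\pi\sqrt{dH/\log2}$. Also, $v$ takes the value $H$ on the circle,
because $|F|\geq|f|$ and $M(r,f)\geq e^H$. So
$\bar v(r)\geq H-\pi\sqrt{dH/\log2}$.

Integrating along radii, and using \eqref{energy} and the Cauchy--Schwarz
inequality, we get $\bar v(r)-\bar v(1/4)\leq\sqrt{dH\log4}$. Altogether,
$$
H\leq d\log4+5\sqrt{dH},
$$
and thus $H\leq28d$.

Choose $z_0$ with $|z_0|=1/4$ and $|f(z_0)|=1$. The Poisson kernel of $D(1/2)$ at
$z_0$, relative to the normalized arc length, is at least $1/3$. Since
$H-\log|f|$ is nonnegative and superharmonic on $D(1/2)$, we have
$H\geq\frac13\big(H-\mu(1/2,f)\big)$. Therefore
$$
\log\|f\|_{1/2}\leq H\leq\mu(1/2,f)+84d.
$$
As $f$ has at most $d$ zeros, Jensen's formula gives
$$
\mu(1/2,f)\leq\mu(s,f)+d\log\frac1{2s}\leq\log\|f\|_s+d\log\frac1{2s}.
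$$
This proves the first assertion. The second follows from the case $s=1/32$,
because convexity makes $\|f\|_{16s}/\|f\|_s$ nondecreasing in $s$.
\end{proof}

\begin{proposition}\label{slope}
Let $\f$ be a basis of a normalized linear system $V$ of dimension $m$ and degree
at most $d$, where $d\geq1$. For $0<s\leq1/32$,
$$
s\,\frac{\partial\Phi}{\partial s}(s,\f)
\leq m(d-m+1)+\frac{337\,md}{\log(1/(2s))}.
$$
\end{proposition}

\begin{proof}
Fix $s$ and put $x:=\log(1/(2s))>1$. A change of basis adds a constant to $\Phi$,
so we may assume that $\f$ is orthonormal for $\|\cdot\|_s$. Let $a_j(f)$ denote
the $j$-th Taylor coefficient of $f$ at 0, and put
$$
p_j:=\sum_{i=1}^m|a_j(f_i)|^2s^{2j}
=\max\big\{|a_j(f)|^2s^{2j}\,:\,f\in V,\ \|f\|_s=1\big\}.
$$
Then $0\leq p_j\leq1$ and $\sum_jp_j=m$. Since $|a_j(f)|\leq2^j\|f\|_{1/2}$,
Lemma \ref{grow} gives
\begin{equation}\label{decay}
p_{d+i}\leq e^{168d-2xi}\quad\text{for }i\geq1.
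\end{equation}

The derivative of the determinant at the identity is the trace. Hence
\begin{align*}
s\,\frac{\partial\Phi}{\partial s}(s,\f)
&=\sum_{j\geq0}jp_j-\binom m2\\
&=m(d-m+1)+\sum_{j\geq0}(j-d+m-1)p_j-\binom m2.
\end{align*}
In the last sum, the terms with $j\leq d$ contribute at most
$0+1+\dots+(m-1)=\binom m2$. So it remains to bound
$\sum_{i\geq1}(i+m-1)p_{d+i}$.

Put $I:=168d/x$. Since $\sum_jp_j=m$ and $p_j\leq1$, the terms with $i\leq I$
contribute at most $mI+(m-1)I\leq336\,md/x$. For $i>I$, Inequality
\eqref{decay} gives $p_{d+i}\leq e^{-xi}$. So the remaining terms contribute at
most
$$
m\sum_{i\geq1}ie^{-xi}=\frac m{4\sinh^2(x/2)}\leq\frac m{x^2}\leq\frac{md}x.
$$
Adding the two contributions finishes the proof.
\end{proof}

\section{The local Pl\"ucker formula}\label{pluck}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every linear system $V$ on $\D$ of
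dimension $m$ and degree at most $d$ satisfies
$$
n(r,V)\leq m(d-m+1)+\frac{Cmd}{\log(1/r)}\qquad\text{for }0<r<1.
$$
For $r\leq2^{-10}$ one may take $C=10^5$.
\end{theorem}

\begin{proof}
If $d=0$, then $m=1$ and there are no Weierstrass points. So assume $d\geq1$. By
Subsection \ref{normal}, we may also assume that $V$ is normalized. Fix a basis
$\f$, and put $L:=\log(1/r)$.

Suppose first that $r\leq2^{-10}$, and put $\rho:=\sqrt r\leq1/32$. By
Lemma \ref{grow}, Theorem \ref{core} applies at both radii $r$ and $\rho$ with
$\ell=87d$. Together with Jensen's formula, it gives
\begin{align*}
\frac L2\,n(r,V)&\leq\mu(\rho,w(\f))-\mu(r,w(\f))\\
&\leq\Phi(\rho,\f)-\Phi(r,\f)+2\cdot275\cdot87\,md.
\end{align*}
For $s\leq\rho$ we have $\log(1/(2s))\geq2L/5$. Integrating the inequality of
Proposition \ref{slope} with respect to $\log s$, we obtain
$$
\Phi(\rho,\f)-\Phi(r,\f)\leq\frac L2\Big(m(d-m+1)+\frac{843\,md}L\Big).
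$$
Since $843+4\cdot275\cdot87<10^5$, the theorem holds for these $r$.

Suppose now that $r>2^{-10}$. Apply the case just proved to $V\circ\varphi$, for
every automorphism $\varphi$ of $\D$. We find that each set
$\varphi(D(2^{-10}))$ contains at most $C_1md$ Weierstrass points of $V$, where
$C_1$ is absolute. These sets are the closed hyperbolic discs of a certain fixed
radius $\delta$. Those centered at the points of a maximal $\delta$-separated
subset of $D(r)$ cover $D(r)$. Comparing hyperbolic areas shows that this subset
has at most $C_2/(1-r)$ points, where $C_2$ is absolute. Finally,
$L\leq7(1-r)$ in the present range. Hence $n(r,V)\leq7C_1C_2\,md/L$.
\end{proof}

\begin{remark}
The theorem applies to every subspace of $V$, so it also bounds the Wronskians
that define the associated curves of $V$. For instance, let $V$ be the solution
space of a monic linear differential equation of order $m$ with holomorphic
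coefficients on $\D$. Suppose the equation is disconjugate, which means that $V$
has degree at most $m-1$. Then the Wronskian of any $k$ independent solutions has
at most $k(m-k)+Ckm/\log(1/r)$ zeros in $D(r)$.

The theorem also extends to any connected Riemann surface $X$. Cover a compact
set $Y\subseteq X$ by finitely many coordinate discs. We obtain a constant
$C(X,Y)$ with the following property. If the nonzero members of an
$m$-dimensional space of sections of a line bundle on $X$ have at most $d$ zeros,
then the space has at most $C(X,Y)\,md$ Weierstrass points in $Y$.
\end{remark}

\begin{example}\label{sharp}
The span of $z^{d-m+1},\dots,z^d$ has degree at most $d$, and its Wronskian is a
nonzero constant multiple of $z^{m(d-m+1)}$. So the first term in
Theorem \ref{main} is attained for all $m$, $d$ and $r$.

For the second term, fix $r$. Let $X$ be a compact Riemann surface of genus
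$g\geq2$ with its hyperbolic metric. Choose $X$ with injectivity radius so large
that every holomorphic universal covering $\psi\colon\D\to X$ is injective on
$D(\sqrt r)$. Such surfaces exist because surface groups are residually finite.
Pull back the holomorphic differentials of $X$ by $z\mapsto\psi(\sqrt r\,z)$,
and divide by $dz$. We get a linear system $V_\psi$ on $\D$ of dimension $m=g$
and degree at most $d=2g-2$.

The number $n(r,V_\psi)$ counts the Weierstrass points of $X$ in the hyperbolic
disc of center $\psi(0)$ and area $4\pi r^3/(1-r^3)$. Now $X$ has area
$4\pi(g-1)$ and $g^3-g$ Weierstrass points, counted with their weights. Averaging
over the center, we find $\psi$ such that
$$
n(r,V_\psi)\geq g(g+1)\frac{r^3}{1-r^3}\geq\frac{md}2\cdot\frac{r^3}{1-r^3}.
$$
Here $m(d-m+1)=md/2$, while $r^3/(1-r^3)$ is asymptotic to $1/(3\log(1/r))$ as
$r\to1$. So, for $r$ near 1, the factor $C/\log(1/r)$ in Theorem \ref{main} can
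be improved only in the value of $C$.
\end{example}

\end{document}
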